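# Spirals under the deep diagonal maps: classification, precompactness and quasi-periodicity for every $k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zou showed that the deep diagonal map $T_k$ preserves two classes of twisted polygons, the $k$-spirals of types $\alpha$ and $\beta$. He conjectured that their orbits are precompact modulo projective transformations, and proved this for $k=2,3$. We prove the conjecture for all $k$. We show that the $k$-spirals of period $n$ form exactly $k-1$ cells of dimension $2n$, on which $T_k$ is given by an explicit rational formula. We then show that every orbit is quasi-periodic: its closure is a finite union of tori of dimension at most $n-\gcd(n,k)$, on which $T_k$ acts as a translation.

## 1. Introduction

Fix $n,k\ge2$. A *twisted $n$-gon* is a sequence $P:\mathbb Z\to\mathbb{RP}^2$, with no three consecutive points collinear, such that $P_{i+n}=M(P_i)$ for a projective transformation $M$, the *monodromy*. Let $\mathcal P_n$ be the space of projective classes of twisted $n$-gons, with the quotient topology. The deep diagonal map $T_k:P\mapsto P'$ is
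$$P'_i=P_iP_{i+k}\cap P_{i+1}P_{i+k+1}.$$
The map $T_2$ is the pentagram map.

Write $[X,Y,Z]=\det(Y-X,Z-X)$ for points of $\mathbb R^2$. Put $(K,K')=(k,k+1)$ for *type $\alpha$* and $(K,K')=(k+1,k)$ for *type $\beta$*. Following [Z], $P$ is an *$N$-representative* of the given type if, for all $i\ge N$, we have $P_i\in\mathbb R^2$ and
$$[P_i,P_{i+1},P_{i+2}]>0,\qquad [P_i,P_{i+1},P_{i+k}]>0,\tag{1}$$
$$P_{i+K}=a_iP_i+b_iP_{i+1}+c_iP_{i+K'},\qquad (a_i,b_i,c_i)\in\triangle .\tag{2}$$
Here $\triangle=\{a,b,c>0,\ a+b+c=1\}$. The four points in (2) are then in general position. A class in $\mathcal P_n$ is a *spiral* of that type if it has an $N$-representative for every $N$. Let $\mathcal S$ be the set of spirals of either type.

### Previous results

Schwartz [S] proved that pentagram orbits of convex polygons are precompact. Integrability of $T_2$ was proved in [OST, So]. For general $k$, integrability and the cluster structure were established in [GSTV, GP]. These results for general $k$ are algebraic, and they do not determine which real planar polygons have precompact orbits.

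Zou [Z] proved that $T_k$ maps the spirals of each type bijectively onto themselves. For $k=2,3$ he described them by inequalities on corner invariants and proved that their orbits are precompact. He left the following open:

- precompactness for all $k$ [Z, Conjecture 1.2];
- whether the orbits lie on flat tori, which he observed experimentally for $k=3$;
- the invariance of a product of cross-ratios [Z, Conjecture 8.3];
- three geometric problems [Z, §3.1].

To my knowledge, the precompactness conjecture has remained open for every $k\ge4$.

### New results

Call $P$ *normal* if its monodromy is affine and (1), (2) hold for all $i\in\mathbb Z$. The triples $(a_i,b_i,c_i)$ are then $n$-periodic. Choose arguments $\varphi_i$ of the edges $e_i=P_{i+1}-P_i$ with $0<\varphi_{i+1}-\varphi_i<\pi$.

**Theorem A (classification).**

1. Every spiral has a normal representative, unique up to orientation-preserving affine maps. The linear part of its monodromy has spectral radius less than $1$.
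2. There is an integer $q\in\{2,\dots,k\}$, the *index*, such that $(q-1)\pi<\varphi_{i+k}-\varphi_i<q\pi$ for all $i$. It is odd for type $\alpha$ and even for type $\beta$.
3. For each $q\in\{2,\dots,k\}$, the set $\mathcal S^q$ of spirals of index $q$ is open in $\mathcal P_n$. The coordinates $(a_i,b_i,c_i)_{i\bmod n}$ define a homeomorphism $\mathcal S^q\to\triangle^n$.

Thus $\mathcal S$ has exactly $k-1$ components, each homeomorphic to $\mathbb R^{2n}$. We give them the real-analytic structure of $\triangle^n$.

**Theorem B (precompactness).** For all $n,k\ge2$, the map $T_k$ preserves each $\mathcal S^q$ and each of the products $\prod a_i$, $\prod b_i$, $\prod c_i$ taken over a period. The closure in $\mathcal P_n$ of the two-sided orbit of any spiral is a compact subset of its component $\mathcal S^q$.

**Theorem C (quasi-periodicity).** For every $[P]\in\mathcal S^q$ there are a compact abelian Lie group $G$ with $\dim G\le n-\gcd(n,k)$, an element $\omega\in G$ generating a dense subgroup, and a real-analytic embedding $\iota:G\to\mathcal S^q$ such that
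$$\iota(0)=[P],\qquad T_k(\iota(x))=\iota(x+\omega).$$

Theorem C has no genericity hypothesis. We also prove [Z, Conjecture 8.3] in §5 and answer the three geometric problems in §7.

The main step is Theorem A. The scalar recurrence (2) has a $(k+1)$-dimensional solution space, and a planar polygon is a monodromy-invariant three-dimensional subspace of it. Bounds on the coefficients therefore do not by themselves control the polygon. We show that the subspaces which give spirals are isolated by spectral gaps and never degenerate.

The method is that of Gantmacher and Krein [GaK], in a cyclic form related to [MS, AMG]. The idea of getting compactness from a conserved product is Schwartz's [S]. Theorem C also uses a known parametrization of periodic dimer weights, stated in §6.2. Nothing else depends on that parametrization.

## 2. Normal representatives

Write $\hat X=(X,1)\in\mathbb R^3$ for $X\in\mathbb R^2$.

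**Lemma 2.1.** Let $P,Q$ be $N$-representatives of the same type. Suppose $\phi\hat P_i=\mu_i\hat Q_i$ for $i\ge N$, where $\phi\in GL_3(\mathbb R)$. Then the $\mu_i$ all have the same sign.

*Proof.* The lifts of four points in general position satisfy only one linear relation, up to scale. Apply $\phi$ to (2) for $P$ and compare with (2) for $Q$. This gives $\mu_i/\mu_{i+K}>0$ and $\mu_{i+1}/\mu_{i+K}>0$. ∎

**Proposition 2.2.** Every spiral has a normal representative of its type.

*Proof.* Let $P$ be a $0$-representative. By Lemma 2.1 with $Q_i=P_{i+n}$, the monodromy has a matrix $M$ with $M\hat P_i=\mu_i\hat P_{i+n}$ and $\mu_i>0$ for $i\ge0$.

The cone of linear forms $f$ with $f(\hat P_i)\ge0$ for all $i\ge0$ is preserved by $f\mapsto f\circ M$. Its slice $f(\hat P_0+\hat P_1+\hat P_2)=1$ is nonempty, compact and convex. By Brouwer's theorem the cone contains some $f\neq0$ with $f\circ M=\lambda f$, $\lambda>0$.

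Whether $f(\hat P_j)$ vanishes depends only on $j\bmod n$. By (2), $f(\hat P_{i+K})=0$ implies $f(\hat P_{i+K'})=0$. Since $K'-K=\pm1$, a single zero would force $f=0$. Hence $f(\hat P_i)>0$ for all $i\ge0$.

Apply a matrix of positive determinant with last row $f$. The lifts are rescaled by positive numbers, so (1) and (2) persist for $i\ge0$. The monodromy becomes affine, and it preserves orientation by (1). Its negative powers extend (1) and (2) to all $i$. ∎

Let $P$ be normal. Relation (2) is equivalent to
$$(1-s_i)P_i+s_iP_{i+k}=(1-t_i)P_{i+1}+t_iP_{i+k+1},\tag{3}$$
and both sides of (3) equal $P'_i$. The change of coordinates, and a sign $\eta$ attached to the type, are as follows.

| type | $\eta$ | range | $(a,b,c)$ |
|---|---|---|---|
| $\alpha$ | $-1$ | $0<t<1<s$ | $(s-1,\ 1-t,\ t)/s$ |
| $\beta$ | $+1$ | $0<s<1<t$ | $(1-s,\ t-1,\ s)/t$ |

Put $d_i=P_{i+k}-P_i$ and $\delta_i=-\eta d_i$. Relation (3) says that $e_i=s_id_i-t_id_{i+1}$. Together with the identity $e_{i+k}-e_i=d_{i+1}-d_i$, it is equivalent to
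$$\begin{pmatrix}e_{i+k}\\ \delta_{i+1}\end{pmatrix}=J_i\begin{pmatrix}\delta_i\\ \eta e_i\end{pmatrix},\qquad J_i=\frac1{t_i}\begin{pmatrix}\eta(t_i-s_i)&\eta(t_i-1)\\ s_i&1\end{pmatrix}.\tag{4}$$
For both types, all entries of $J_i$ are positive, and $\det J_i=\eta(1-s_i)/t_i>0$.

## 3. An oscillation theorem

Fix a type and arbitrary $n$-periodic $(s_i,t_i)$ in its range. In this section (4) is a recurrence for scalar sequences $e_i,\delta_i$.

Put $m=k+1$ and $V=\{x\in\mathbb R^{\mathbb Z}:x_{j+m}=\eta x_j\}$, with coordinates $x_0,\dots,x_k$. The *state* of a solution at time $i$ is the element $x^i\in V$ with
$$(x^i_i,\dots,x^i_{i+k})=(e_i,\dots,e_{i+k-1},\delta_i).$$
Its next entry is $x^i_{i+k+1}=\eta e_i$. Hence $x^{i+1}=G_ix^i$, where $G_i$ applies $J_i$ in positions $i+k,\ i+k+1$ and fixes the other positions modulo $m$. Each $x^0\in V$ determines a unique two-sided solution.

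Let $(\sigma x)_j=x_{j+1}$. Shifting a solution by $n$ acts on its initial state by
$$R=\sigma^nG_{n-1}\cdots G_0,$$
and $R^r=\sigma^{nr}G_{nr-1}\cdots G_0$. By (4), the quantity $e_i+\dots+e_{i+k-1}+\eta\delta_i$ does not depend on $i$. So the linear form
$$\ell(x)=x_0+\dots+x_{k-1}+\eta x_k$$
satisfies $\ell\circ R=\ell$.

Call a two-dimensional subspace $E\subset V$ *turning* if it has a basis $x,x'$ for which the vectors $X_j=(x_j,x'_j)$ satisfy $\det(X_j,X_{j+1})>0$ for all $j$. Each angle from $X_j$ to $X_{j+1}$ lies in $(0,\pi)$, and $m$ consecutive angles add up to $q\pi$, where
$$1\le q\le k,\qquad(-1)^q=\eta.\tag{5}$$
We call $q$ the index of $E$.

**Proposition 3.1.** List the eigenvalues of $R$ so that $|\lambda_1|\ge\dots\ge|\lambda_m|$, and let $q$ satisfy (5).

1. The pair $\lambda_q,\lambda_{q+1}$ is strictly separated in modulus from the other eigenvalues. Let $E_q$ be the corresponding real invariant plane.
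2. $E_q$ is turning of index $q$, and it is the only $R$-invariant turning plane of that index.
3. $E_q\subset\ker\ell$ if and only if $q\ge2$. In that case $|\lambda_q|<1$.

We need a classical lemma [GaK]. Call a subspace of $\mathbb R^m$ *positive* if, for some basis, all its Plücker coordinates are positive. Let $\operatorname{var}(x)$ be the number of sign changes in $x_0,\dots,x_k$ after deleting zeros.

**Lemma 3.2.** Let $W$ be positive of dimension $p$, and let $x\ne0$. If $x\in W$, then $\operatorname{var}(x)\le p-1$. If $x\in W^\perp$, then $\operatorname{var}(x)\ge p$.

*Proof.* By Cramer's rule, any $p+1$ coordinates of a vector of $W$ satisfy a linear relation whose coefficients strictly alternate in sign. So these coordinates cannot strictly alternate themselves.

Now let $x\in W^\perp$, and let $v_0,\dots,v_k$ be the columns of a matrix whose rows form a positive basis of $W$. Then $\sum x_jv_j=0$, so $x$ has more than $p$ nonzero entries. Suppose $\operatorname{var}(x)<p$. Cut the support of $x$ into $p$ consecutive nonempty groups, each of constant sign. The $p$ sums $\sum|x_j|v_j$ over the groups have positive determinant, by multilinearity. But a signed sum of them vanishes, a contradiction. ∎

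*Proof of Proposition 3.1.*

**Spectral gaps.** Let $0<p<m$ with $(-1)^{p-1}=\eta$. Consider $\bigwedge^pG_i$ in the basis indexed by the $p$-subsets of $\{0,\dots,k\}$. Each diagonal entry is $1$, or $\det J_i$, or a diagonal entry of $J_i$, and so is positive.

The nonzero off-diagonal entries join the subsets that differ by exchanging $i+k$ and $i+k+1$ modulo $m$. These entries are positive too. This is clear unless the two positions are $k$ and $0$. In that case the factor $\eta$ from $x_{k+1}=\eta x_0$ cancels the reordering sign $(-1)^{p-1}$.

Any $m$ consecutive factors $G_i$ allow every exchange of cyclically adjacent positions, and such exchanges connect all $p$-subsets. Since $\sigma^{2m}=1$, all entries of $\bigwedge^pR^r$ are positive when $r$ is a large multiple of $2m$.

Perron's theorem now gives $|\lambda_p|>|\lambda_{p+1}|$. It also shows that the spectral subspaces $W_p\subset V$ and $U_p\subset V^*$ belonging to $\lambda_1,\dots,\lambda_p$ are positive, because their Plücker vectors $w_p,u_p$ are the right and left Perron vectors. For $p=0$ and $p=m$ we take the zero space and the whole space.

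Taking $p=q\pm1$ proves part 1 and gives the spectral decomposition
$$V=W_{q-1}\oplus E_q\oplus U_{q+1}^\perp.\tag{6}$$

**$E_q$ is turning.** Write $w_{q+1}=w_{q-1}\wedge\xi$, where $\xi$ spans $\bigwedge^2E_q$. Let $x_j^*$ denote the coordinate forms. Since $U_{q-1}$ annihilates $E_q$,
$$\langle u_{q-1}\wedge x_j^*\wedge x_{j+1}^*,\,w_{q+1}\rangle=\langle u_{q-1},w_{q-1}\rangle\,\langle x_j^*\wedge x_{j+1}^*,\xi\rangle .$$
For $0\le j<k$, the form $u_{q-1}\wedge x_j^*\wedge x^*_{j+1}$ has nonnegative coordinates. They are not all zero, because $q-1\le m-2$. The same holds for $j=k$, where the additional sign is $\eta(-1)^q=1$. Hence $\langle x_j^*\wedge x_{j+1}^*,\xi\rangle>0$ for all $j$.

**Uniqueness.** Let $E$ be an invariant turning plane of index $q$. A nonzero $x\in E$ has the form $x_j=f(X_j)$, with $f$ a nonzero linear form on $\mathbb R^2$. From $X_0$ to $X_k$ the direction turns, in steps smaller than $\pi$, through an angle in $((q-1)\pi,q\pi)$. Therefore $\operatorname{var}(x)\in\{q-1,q\}$.

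By Lemma 3.2, $E$ meets the first and last summands of (6) trivially. An invariant subspace is the sum of its intersections with the spectral summands, so $E=E_q$. In particular, if $E_q$ has index $q'$, then $E_q=E_{q'}$ and so $q'=q$. This proves part 2.

**The form $\ell$.** Take $p=1$ if $\eta=1$, and $p=2$ if $\eta=-1$. Then $\operatorname{var}(\ell)=p-1$, so $\ell\notin W_p^\perp$ by Lemma 3.2. For $\eta=-1$ this shows that $E_1=W_2$ is not contained in $\ker\ell$.

Being an eigenvector, $\ell$ lies in one summand of $V^*=U_p\oplus W_p^\perp$. Thus $\ell\in U_p$, and $1$ is among $\lambda_1,\dots,\lambda_p$. If $q\ge2$ satisfies (5), then $q>p$. Hence $E_q\subset\ker\ell$ and $|\lambda_q|<|\lambda_p|\le1$. ∎

## 4. Proof of Theorem A

**From spirals to planes.** Let $P$ be normal, and let $X^i$ be its $\mathbb R^2$-valued state at time $i$. By (1) and (4),
$$\det(e_j,e_{j+1})>0,\qquad\det(\delta_i,\eta e_i)=\det(e_i,d_i)>0,$$
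$$\det(e_{i+k-1},\delta_i)=\det J_{i-1}\cdot\det(\delta_{i-1},\eta e_{i-1})>0.$$
So the two components of $X^i$ span a turning plane, of some index $q_i$. For $i=0$ this plane lies in $\ker\ell$. It is $R$-invariant because $e_{i+n}=Le_i$ and $\delta_{i+n}=L\delta_i$, where $L$ is the linear part of the monodromy.

By Proposition 3.1 the plane is $E_q$, with $q=q_0\ge2$, and $L$ has spectral radius less than $1$. Moreover, the coefficients and $q$ determine $P$ up to an affine map.

The monodromy matrix thus has a simple dominant eigenvalue, and the kernel of its dominant left eigenvector is the line at infinity. A projective map between two normal representatives is therefore affine, and it preserves orientation by (1). In particular no spiral has both types. With Proposition 2.2, this proves part 1.

The vectors $e_{i+k-1},\delta_i,\eta e_i$ have arguments $\varphi_{i+k-1}<\psi_i<\varphi_i+q_i\pi$, with both gaps smaller than $\pi$. By (4), $e_{i+k}$ is a positive combination of the last two. Hence
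$$\varphi_{i+k-1}<\psi_i<\varphi_{i+k},\qquad (q_i-1)\pi<\varphi_{i+k}-\varphi_i<q_i\pi.\tag{7}$$
When $i$ increases by one, $\varphi_{i+k}-\varphi_i$ changes by less than $\pi$. All the $q_i$ have the same parity, so they are equal. This proves part 2.

**From planes to spirals.** Take any $q\in\{2,\dots,k\}$ and any point of $\triangle^n$, and put $\eta=(-1)^q$. A basis of $E_q$ as in the definition of turning gives an $\mathbb R^2$-valued solution of (4). Define $P$ by $P_0=0$ and $P_{i+1}-P_i=e_i$.

Since $E_q\subset\ker\ell$, we have $\delta_i=-\eta(P_{i+k}-P_i)$, so (4) implies (3). Since $E_q$ is invariant, $e_{i+n}=Le_i$ for an invertible $L$. Thus $P$ has affine monodromy.

Shifting solutions by $i$ conjugates $R$ to the corresponding operator for the shifted coefficients. It therefore carries $E_q$ to the plane $E_q$ of that operator. By Proposition 3.1, all determinants of consecutive entries of $X^i$ are nonzero and of one sign. The sign is the same for $X^i$ and $X^{i+1}$, because $\det J_i>0$. So it is always positive, which gives (1). Hence $P$ is normal of index $q$, and $\mathcal S^q\to\triangle^n$ is a bijection.

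**Topology.** Because of the spectral gaps, $E_q$ depends real-analytically on the coefficients. Locally, so do the vertices of the polygon just constructed. Thus $\triangle^n\to\mathcal S^q$ is continuous.

Conversely, let $Q$ be a twisted polygon close to a normal $P$. Its monodromy is close to that of $P$, since it is determined by the images of four vertices in general position. Its dominant left eigenvector defines an invariant line close to the line at infinity. Send that line to infinity by a projective map close to the identity. Then (1) and (2) hold for $0\le i<n$ by continuity, and for all $i$ by the monodromy. The coefficients are close to those of $P$ and the index is the same. This proves part 3. ∎

The space $\mathcal P_n$ need not be Hausdorff, so we also record the following.

**Lemma 4.1.** Every compact subset of $\mathcal S^q$ is closed in $\mathcal P_n$.

*Proof.* Let $[Q]$ lie in the closure of the subset. By compactness and the local construction above, there are normal polygons $P^{(r)}\to P$ with classes in the subset, and projective maps $\phi_r$ with $\phi_rP^{(r)}\to Q$. Take matrices of norm one and pass to a subsequence with $\phi_r\to\phi\ne0$. Call $i$ *exceptional* if $\phi\hat P_i=0$. For all other $i$ we have $Q_i=\phi(P_i)$.

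Suppose $\phi$ has rank $2$. Of any three consecutive indices, at least one is exceptional, since the $Q_i$ are not collinear. At most one is, since the $P_i$ are distinct. So the $P_i$ in one residue class modulo $3$ coincide. Two of $0,1,k,k+1$ are congruent modulo $3$, and this contradicts the general position of the points in (2).

Suppose $\phi$ has rank $1$. Of any three consecutive indices, at least two are exceptional, since the $Q_i$ are distinct. At most two are, since the $P_i$ are not collinear. Choose $i$ with $i$ and $i+1$ exceptional. One of $i+k,\ i+k+1$ is exceptional too, so three of the points in (2) are collinear. This is again a contradiction.

Hence $\phi$ is invertible and $[Q]=[P]$. ∎

## 5. The map in coordinates, and proof of Theorem B

Put
$$\gamma_i=s_{i+1}-t_i,\qquad \Delta_i=s_{i+k+1}(1-t_i)-t_{i+k}(1-s_{i+1}).$$
Both are nonzero and have the sign of $-\eta$. The next formula is an affine counterpart of the formula in [GSTV] for corrugated polygons.

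**Proposition 5.1.** If $P$ is normal of index $q$, then so is $P'=T_kP$, and
$$s_i'=s_{i+k+1}\frac{\gamma_i}{\Delta_i},\qquad t_i'=t_{i+k}\frac{\gamma_i}{\Delta_i},\tag{8}$$
$$1-s_i'=(1-s_{i+1})\frac{\gamma_{i+k}}{\Delta_i},\qquad 1-t_i'=(1-t_i)\frac{\gamma_{i+k}}{\Delta_i}.\tag{9}$$

*Proof.* From $P_i'=P_i+s_id_i=P_{i+1}+t_id_{i+1}$ we obtain
$$e_i'=\gamma_id_{i+1}=|\gamma_i|\,\delta_{i+1},$$
$$d_i'=(1-t_i)d_{i+1}+t_{i+k}d_{i+k+1},\qquad d_{i+1}'=(1-s_{i+1})d_{i+1}+s_{i+k+1}d_{i+k+1}.$$
Thus $s_{i+k+1}d_i'-t_{i+k}d_{i+1}'=\Delta_id_{i+1}$, and $P'$ satisfies (3) with the coefficients (8). Subtracting (8) from $1$ gives (9). Together, (8) and (9) show that $(s'_i,t'_i)$ lies in the same range as $(s_i,t_i)$.

Next we check (1). Since $e_j=s_jd_j-t_jd_{j+1}$,
$$\det(d_j,d_{j+1})=\det(e_j,d_j)/t_j>0,\qquad\det(e_j,d_{j+1})=s_j\det(d_j,d_{j+1})>0.$$
By (7), $\delta_j$ is a positive combination of $e_{j+k-1}$ and $e_{j+k}$, so $\det(\delta_j,d_{j+k})>0$. Consequently
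$$\det(e'_i,e'_{i+1})=\gamma_i\gamma_{i+1}\det(d_{i+1},d_{i+2})>0,$$
$$\det(e'_i,d'_i)=|\gamma_i|\,t_{i+k}\det(\delta_{i+1},d_{i+k+1})>0.$$
The monodromy is unchanged, so $P'$ is normal of the same type.

We may take $\varphi'_i=\psi_{i+1}$, which differs from $\varphi_i$ by a bounded amount. The indices of $P$ and $P'$ have the same parity. If they were different, (7) would make $\varphi'_{jk}-\varphi_{jk}$ unbounded in $j$. ∎

*Proof of Theorem B.* By Proposition 5.1 and [Z, Theorem 1.1], $T_k$ is a bijection of each $\mathcal S^q$. (Bijectivity also follows from Proposition 6.1 below.)

By (8) and (9), $T_k$ multiplies the four products
$$\prod s_i,\qquad\prod t_i,\qquad\prod(1-s_i),\qquad\prod(1-t_i)$$
by the same factor $\prod(\gamma_i/\Delta_i)$. Their ratios are therefore invariant. In particular, $\Pi_a=\prod a_i$, $\Pi_b=\prod b_i$ and $\Pi_c=\prod c_i$ are invariant.

All the $a_i,b_i,c_i$ lie in $(0,1)$. So the whole two-sided orbit satisfies
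$$a_i\ge\Pi_a,\qquad b_i\ge\Pi_b,\qquad c_i\ge\Pi_c\qquad\text{for all }i.$$
These inequalities define a compact subset of $\triangle^n$. By Theorem A and Lemma 4.1, the corresponding subset of $\mathcal S^q$ is compact and closed in $\mathcal P_n$. ∎

The points $P_i,P'_{i-1},P'_i,P_{i+k}$ have affine parameters $0,t_{i-1},s_i,1$ on their line. Zou's cross-ratio variable is therefore
$$y_i=-\frac{t_{i-1}(1-s_i)}{s_i(1-t_{i-1})}>0.\tag{10}$$
The invariance of the ratios above gives the following.

**Corollary 5.2** ([Z, Conjecture 8.3]). For every $k$, the product $\prod y_i$ is $T_k$-invariant on $\mathcal S$.

*Remark.* For $k\ge4$, corner invariants cannot in general serve as coordinates on spirals. For example, $P_j=((-1+3\mathrm i)/5)^j\in\mathbb C$ is a $4$-spiral of type $\alpha$ in which $P_j,P_{j+2},P_{j+3}$ are collinear, so its even corner invariants are infinite.

## 6. Quasi-periodicity

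### 6.1 Reduction to a $Y$-system

Besides (10), put
$$z_i=-\frac{t_i(1-s_{i+k})}{s_i(1-t_{i+k})}>0.$$
Let $\rho=\Pi_a/\Pi_c$ for type $\alpha$, and $\rho=\Pi_b/\Pi_c$ for type $\beta$. Let
$$\mathcal Y=\Big\{(y,z)\in\mathbb R_{>0}^{2n}:\prod y_i=\prod z_i\Big\}.$$
Define a real-analytic diffeomorphism $F$ of $\mathcal Y$ by
$$z_i'=y_{i+k+1},\qquad y_i'=\frac1{z_i}\,\frac{(1+y_i)(1+y_{i+k+1})}{(1+y_{i+k}^{-1})(1+y_{i+1}^{-1})}.\tag{11}$$
This is the $Y$-system of [GSTV, GP]. The new point is that it describes each component of $\mathcal S$ globally.

**Proposition 6.1.** The map $(y,z,\rho):\mathcal S^q\to\mathcal Y\times\mathbb R_{>0}$ is a real-analytic diffeomorphism that conjugates $T_k$ to $F\times\mathrm{id}$.

*Proof.* The function $\rho$ is invariant by Theorem B. Formulas (8) and (9) give $z'_i=y_{i+k+1}$ and
$$y'_i=-\frac{t_{i+k-1}(1-s_{i+1})}{s_{i+k+1}(1-t_{i-1})}\cdot\frac{\gamma_{i-1}\gamma_{i+k}}{\gamma_i\gamma_{i+k-1}}.$$
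This agrees with (11), because
$$1+y_i=\frac{\gamma_{i-1}}{s_i(1-t_{i-1})},\qquad 1+y_i^{-1}=-\frac{\gamma_{i-1}}{t_{i-1}(1-s_i)}.$$

To prove bijectivity we encode (3) by a weighted bipartite graph, as in [AGPR]. Let $\Gamma$ have black vertices $(p,r)\in\mathbb Z^2$ and white vertices $(p+\frac12,r+\frac12)$, both labelled $i=p+kr$. Join each white vertex to its four nearest black vertices. Put
$$\Lambda=\{(p,r)\in\mathbb Z^2:p+kr\equiv0\bmod n\}.$$
A positive $\Lambda$-periodic weighting assigns numbers $SW_i,SE_i,NW_i,NE_i$ to the four edges at the white vertex $i$. Its *face weights* are
$$y_i=\frac{NE_{i-1}\,SW_i}{SE_{i-1}\,NW_i},\qquad z_i=\frac{NE_i\,SW_{i+k}}{NW_i\,SE_{i+k}}.\tag{12}$$
A spiral gives the weighting $(|1-s_i|,|1-t_i|,s_i,t_i)$, and (12) recovers its $y_i,z_i$. In terms of weights, $\rho=\prod SW_i/NE_i$ for type $\alpha$ and $\rho=\prod SE_i/NW_i$ for type $\beta$. A *gauge transformation* multiplies the weights at each vertex of $\Gamma/\Lambda$ by a positive number. It preserves $y,z,\rho$.

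Logarithms of edge weights are $1$-cochains on the torus $\mathbb R^2/\Lambda$. Up to orientation, (12) is the coboundary map. Since $H^2\cong\mathbb R$, the image of (12) is exactly $\mathcal Y$. Since $H^1\cong\mathbb R^2$, two weightings have the same face weights exactly when they differ by a gauge transformation and a multiplication of $(SW,SE,NW,NE)$ by $(1,\xi,\zeta,\xi\zeta)$, with constants $\xi,\zeta>0$. Prescribing $\rho$ fixes $\xi\zeta$ for type $\alpha$ and $\xi/\zeta$ for type $\beta$.

Use the gauge at the white vertex $i$ to give weight $1$ to its edge towards the black vertex $i+K$. Call the other three weights $a_i,b_i,c_i$, as in (2). With $(y,z,\rho)$ prescribed, two freedoms remain. One is the gauge $f\in\mathbb R_{>0}^{\mathbb Z/n}$ at the black vertices. The other is the scaling of $(a,b,c)$, for $\tau>0$, to
$$(\tau a,\tau^2b,\tau c)\ \text{ for type }\alpha,\qquad(\tau^2a,\tau b,\tau c)\ \text{ for type }\beta.$$

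The gauge $f$ produces $a_i+b_i+c_i=1$ for all $i$ exactly when $\mathcal Qf=f$, where
$$(\mathcal Qf)_{i+K}=a_if_i+b_if_{i+1}+c_if_{i+K'}.$$
The matrix $\mathcal Q$ is nonnegative, and it is irreducible because $K'-K=\pm1$. Its Perron eigenvalue increases from $0$ to $\infty$ with $\tau$, with positive derivative. So exactly one $\tau$ admits a positive fixed vector $f$, and $f$ is unique up to scale.

Each $(y,z,\rho)$ therefore comes from exactly one point of $\triangle^n$. This point depends analytically on $(y,z,\rho)$, by the simplicity of the Perron eigenvalue and the implicit function theorem. Theorem A completes the proof. ∎

### 6.2 Fock's weights

An *M-curve* is a compact Riemann surface of genus $g$ with an antiholomorphic involution that fixes $g+1$ circles. Distinguish one circle $O$, and normalize the holomorphic differentials along the other $g$. We use the following standard facts [BCT, §2].

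The Abel map based at a point of $O$ sends $O$ into $\mathbb T^g=(\mathbb R/\mathbb Z)^g$. We denote a point of $O$ and its image by the same letter. The Riemann theta function $\theta$ is positive and real-analytic on $\mathbb T^g$, with $\theta=1$ if $g=0$.

Cut $O$ open to an interval, and let $|XY|$ be the absolute value of the prime form at $X,Y$ in a real coordinate. It is positive for $X\neq Y$. For $A<B<C<D$, Fay's trisecant identity [M, Ch. IIIb] reads
$$\begin{aligned}&|AB||CD|\,\theta(u+B-C)\,\theta(u+D-A)+|AD||BC|\,\theta(u+D-C)\,\theta(u+B-A)\\&\qquad=|AC||BD|\,\theta(u)\,\theta(u+B+D-A-C).\end{aligned}\tag{13}$$

The graph $\Gamma$ is a square lattice, hence a minimal bipartite graph. Its *train-tracks* are the vertical and horizontal lines through the midpoints of its edges. They form four families, according to whether they pass immediately to the left of, below, to the right of, or above the white vertices.

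We use the following known theorem. It combines the spectral theorem of Kenyon–Okounkov and Goncharov–Kenyon [KO; GoK, Theorem 7.3] with Fock's inverse map [F]. For this form, see [BCT, Theorem 49 and the remark following it].

**Theorem 6.2.** Given a positive $\Lambda$-periodic weighting of $\Gamma$, there exist:

- an M-curve, whose genus $g$ is at most the number of interior lattice points of the Newton polygon of $\Gamma/\Lambda$;
- a $\Lambda$-periodic assignment of points of $O$ to the train-tracks, under which the four families lie in four disjoint arcs, in their cyclic order;
- a $\Lambda$-periodic map $\mathbf d$ from faces and white vertices to $\mathbb T^g$, with $\mathbf d(\mathsf f)=\mathbf d(\mathsf w)+X$ whenever the train-track carrying $X$ separates a face $\mathsf f$ from its white corner $\mathsf w$.

The given face weights equal those of the weighting
$$\frac{|XY|}{\theta(\mathbf d(\mathsf f))\,\theta(\mathbf d(\mathsf f'))},\tag{14}$$
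where $X,Y$ are carried by the two train-tracks crossing an edge, and $\mathsf f,\mathsf f'$ are the two faces adjacent to it.

The M-curve is the normalization of the spectral curve. The latter is a Harnack curve, possibly with isolated real nodes, so no genericity is assumed. The parameter $t$ of [BCT] is absorbed in $\mathbf d$.

Put $h=\gcd(n,k)$. The primitive sides of the Newton polygon are the classes in $\Lambda$ of the closed train-tracks. These are $\pm(n,0)$, once each, and $\pm(0,n/h)$, $h$ times each. Since $\Lambda$ has covolume $n$, the polygon has lattice area $n$ and $2h+2$ boundary points. Pick's formula gives
$$g\le n-h.\tag{15}$$

### 6.3 Proof of Theorem C

That Fay's identity linearizes such $Y$-systems is due to Fock [F]. We carry out the computation for (11).

Apply Theorem 6.2 to the weighting of a spiral. Let $A_i,B,C_i,D$ be the points carried by the train-tracks to the left of, below, to the right of, and above the white vertex $i$. By $\Lambda$-periodicity, $B$ and $D$ are constant, while $A_i$ and $C_i$ have period $h$. Orient and cut $O$ so that $A_i<B<C_j<D$ for all $i,j$.

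Let $u_i$ be the value of $\mathbf d$ on the face to the left of the white vertex $i$. Then
$$u_{i+n}=u_i,\qquad u_{i+1}=u_i+C_i-A_i,\qquad u_{i+k}=u_i+D-B.\tag{16}$$
Define
$$\kappa(A,C)=\frac{|AB||CD|}{|AD||BC|},\qquad Y(u;A,C)=\kappa(A,C)\,\frac{\theta(u+B-C)\,\theta(u+D-A)}{\theta(u+D-C)\,\theta(u+B-A)}.$$
Substituting (14) into (12) gives
$$y_i=Y(u_i;A_i,C_{i-1}),\qquad z_i=Y(u_i+C_i-B;A_i,C_i).\tag{17}$$
Conversely, any such data satisfying (16) define a positive periodic weighting (14), and hence a point (17) of $\mathcal Y$.

We claim that $F$ is induced by
$$A'_i=A_{i+1},\qquad C'_i=C_i,\qquad u'_i=u_i+D-A_i.\tag{18}$$
These new data again satisfy (16). The equation $z'_i=y_{i+k+1}$ holds because $u'_i+C_i-B=u_{i+k+1}$.

For the other equation, write $A,A^+,C,C^-$ for $A_i,A_{i+1},C_i,C_{i-1}$, and put $\langle X\rangle=\theta(u_i-A+X)$. By (13), (16) and (17),
$$\frac{1+y_i}{1+y_{i+k}^{-1}}=\kappa(A,C^-)\,\frac{\langle A\rangle\,\langle B+D-C^-\rangle\,\langle 2D-B\rangle}{\langle B\rangle\,\langle A+D-B\rangle\,\langle 2D-C^-\rangle},$$
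$$\frac{1+y_{i+k+1}}{1+y_{i+1}^{-1}}=\kappa(A^+,C)\,\frac{\langle B\rangle\,\langle C+D-B\rangle\,\langle 2D-A^+\rangle}{\langle C\rangle\,\langle B+D-A^+\rangle\,\langle 2D-B\rangle},$$
$$z_i=\kappa(A,C)\,\frac{\langle A\rangle\,\langle C+D-B\rangle}{\langle C\rangle\,\langle A+D-B\rangle}.$$
The product of the first two expressions, divided by the third, is
$$\kappa(A^+,C^-)\,\frac{\langle B+D-C^-\rangle\,\langle 2D-A^+\rangle}{\langle 2D-C^-\rangle\,\langle B+D-A^+\rangle}=Y(u'_i;A'_i,C'_{i-1}).$$
This proves the claim.

For $v\in\mathbb T^g$, let $\Psi_0(v)\in\mathcal Y$ be given by (17) with every $u_i$ replaced by $u_i+v$. The map $\Psi_0$ is real-analytic. Iterating (18) $h$ times gives
$$F^h\Psi_0(v)=\Psi_0(v+v_0),\qquad v_0=hD-(A_0+\dots+A_{h-1}).$$
Hence $\Psi(v,j)=F^j\Psi_0(v)$ is a well-defined analytic map on the compact $g$-dimensional abelian Lie group
$$(\mathbb T^g\times\mathbb Z)\big/\mathbb Z(v_0,-h).$$
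It satisfies $\Psi(x+\omega)=F\Psi(x)$ with $\omega=(0,1)$.

Restrict $\Psi$ to the closure $H$ of $\mathbb Z\omega$. Suppose $\Psi(x)=\Psi(x')$ with $x,x'\in H$. Applying powers of $F$ and using density gives $\Psi(x+x'')=\Psi(x'+x'')$ for all $x''\in H$. So the fibres of $\Psi|_H$ are the cosets of a closed subgroup.

Let $G$ be the quotient of $H$ by this subgroup. The induced map $G\to\mathcal Y$ is analytic and injective. The set where its rank is maximal is open, nonempty and invariant under translation by $\omega$, so it is all of $G$. An injective map of constant rank is an immersion. Since $G$ is compact, the map is an embedding.

Proposition 6.1 transports this embedding to $\mathcal S^q$, at the fixed value of $\rho$. By (15), $\dim G\le n-\gcd(n,k)$. ∎

## 7. Zou's three geometric problems

As in §1, an $N$-representative is always understood to be of the spiral's type.

**Corollary 7.1.**

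1. Every spiral has a single representative that is an $N$-representative for all $N$.
2. The vertices of any $N$-representative converge to a point of $\mathbb R^2$ as $i\to+\infty$.
3. A normal spiral of index $2$ or $3$ satisfies $[P_i,P_{i+1},P_j]>0$ for all $j>i+1$. For $k=4$ there are spirals for which no $N$-representative satisfies this for all $i\ge N$.

*Proof.* Part 1 is Proposition 2.2.

For part 2, write the $N$-representative as $\phi(P)$ with $P$ normal. By Theorem A, $P_i$ converges to the fixed point $P_\infty$ of the monodromy. Let the affine function $f$ be the denominator of $\phi$. By Lemma 2.1 we may assume that $f_i=f(P_i)>0$ for $i\ge N$. We must show that $f(P_\infty)\neq0$.

Suppose instead that $f_i\to0$. Then some $j>N+k$ satisfies $f_j<f_i$ for all $N\le i<j$. For type $\beta$ this contradicts (2). For type $\alpha$, (2) forces $f_{j+1}<f_j$, and by induction $f_i$ decreases strictly from then on. This is impossible, because the edge directions $\varphi_i$ tend to infinity in steps smaller than $\pi$.

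For part 3, take $i=0$ and $\varphi_0=0$, and put $f_j=[P_0,P_1,P_j]$. Then $f_{j+1}-f_j$ has the sign of $\sin\varphi_j$. Let $j_r$ be the least index with $\varphi_{j_r}\ge2\pi r$, and put $m_r=f_{j_r}$. Both endpoints of any edge with $|\varphi_j-2\pi r|\le\pi$ satisfy $f\ge m_r$.

Apply (2) at $l=j_r-K$, so that the interior point is $P_{j_r}$. If $q=3$, then $\varphi_{l+k}\in[2\pi r,2\pi r+\pi)$. If $q=2$, then $\varphi_{l+k}\in(2\pi r-\pi,2\pi r)$. In both cases (7) gives $|\varphi_l-2\pi(r-1)|<\pi$. Thus $f_l,f_{l+1}\ge m_{r-1}$, while $f_{l+K'}\ge m_r$.

At an interior point of a triangle, a nonconstant affine function exceeds its minimum over the vertices. Hence $m_r>m_{r-1}$, and so $m_r>m_0=0$ for $r\ge1$. Now let $j\ge2$. If $\varphi_{j-1}<\pi$, then $f_j>f_1=0$. Otherwise $f_j\ge m_r>0$ for some $r\ge1$.

For the counterexample, take $(a,b,c)\in\triangle$ near $(1,0,0)$. Let $\lambda$ be the root of $\lambda^5=a+b\lambda+c\lambda^4$ near $e^{4\pi\mathrm i/5}$, and put $P_j=\lambda^j\in\mathbb C$. As for the regular pentagram, $[P_i,P_{i+1},P_{i+j}]$ is positive for $j=2,4$ and negative for $j=3$. So $P$ is a normal $4$-spiral of type $\beta$. By Lemma 2.1 and (1), every $N$-representative has the same signs for $i\ge N$. ∎
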